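\documentclass{amsart}
\usepackage{amssymb}
\keywords{Liv\v{s}ic Theorem, Banach ring, a priori estimate}
\title{The Optimal Bound in the Liv\v{s}ic Theorem for Banach Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\begin{abstract}
We determine how large the transition function in the non-commutative Liv\v{s}ic Theorem can be. Let $\si$ be a transitive homeomorphism that has the closing property with exponent $\la$. Let $a$ be a cocycle with values in a Banach ring, with trivial periodic data, $\|a^{\pm1}\|\le M$ and $\alpha$-H\"older constant at most $H$, where $H\ge M\ge2$. We show that $a$ has a transition function of H\"older norm at most $H^{CM^\kappa}$, where $\kappa=\ln2/(\alpha\la)$ and $C$ depends only on $\si$ and $\alpha$. Matrix cocycles over subshifts of finite type and over hyperbolic automorphisms of the $2$-torus attain this bound up to the value of $C$. The exponent $\kappa$ cannot be lowered even for $SL(2,\mr)$.
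\end{abstract}

\maketitle

\section{Introduction}

Let $\si$ be a homeomorphism of a compact metric space $(X,d)$. We write $x_i=\si^ix$. A map $a$ from $X$ to a group generates the \emph{cocycle}
$$a(n,x)=a(x_{n-1})\cdots a(x_1)a(x),\qquad a(0,x)=\Id .$$
It is a \emph{coboundary} with \emph{transition function} $t$ if $a(x)=t(\si x)t(x)^{-1}$. In that case $a(n,x)=t(x_n)t(x)^{-1}$, and so the \emph{periodic obstructions vanish}:
\begin{equation}\label{per}
a(n,p)=\Id\quad\text{whenever }\si^np=p .
\end{equation}

For real-valued H\"older cocycles over transitive hyperbolic systems, Liv\v{s}ic \cite{L1,L2} proved the converse. His proof also bounds the solution linearly in the H\"older norm of the cocycle. This estimate matters in applications, for instance in the iteration scheme of Navas and Ponce \cite{NP}.

In the non-commutative case the converse was first proved for cocycles of slow growth; see \cite{BN} for Banach algebras. The growth assumption was removed by Kalinin \cite{Ka} for matrices and by Grabarnik and Guysinsky \cite{GG} for all Banach rings. Later work treats periodic approximation of exponents of Banach cocycles \cite{KS}, non-uniformly hyperbolic systems and regularity of measurable solutions \cite{ZC}, pairs of cocycles \cite{Ba,Sa,KS2}, and groups of diffeomorphisms \cite{AKL}.

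The proofs in \cite{Ka,GG,KS} go through an estimate $\|a(n,x)\|\le C_\varepsilon e^{\varepsilon n}$. It comes from ergodic theorems and compactness, which give no control of $C_\varepsilon$, and hence none of $t$. To our knowledge no explicit bound for $t$ was available without a growth assumption, even for $2\times2$ matrices. Here we prove such a bound and show that it is optimal.

We call $\si$ \emph{transitive} if for any nonempty open sets $V,V'$ there is $n\ge1$ with $\si^nV\cap V'\ne\emptyset$. There are then arbitrarily large such $n$.

\begin{definition}
The map $\si$ has the \emph{closing property with exponent} $\la>0$ if there are $\delta_0,C_0>0$ such that, whenever $d(x,x_n)\le\delta_0$, some point $p=\si^np$ satisfies
$$d(p_i,x_i)\le C_0\,d(x,x_n)\,e^{-\la\min(i,n-i)},\qquad 0\le i\le n .$$
\end{definition}

This is the form used in \cite{KS}. It follows from the closing property of \cite{Ka,GG}, with the same $\la$.

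\begin{definition}
A \emph{Banach ring} is an associative ring $B$ with unit $\Id$ and a subadditive, submultiplicative norm for which $\|b-b'\|$ is a complete metric. Its group of invertible elements is $B^\times$. Fix $0<\alpha\le1$. For $H\ge M\ge2$, a map $a:X\to B^\times$ is \emph{$(M,H)$-bounded} if
$$\|a(x)^{\pm1}\|\le M,\qquad\|a(x)-a(y)\|\le H\,d(x,y)^\alpha\qquad\text{for all }x,y\in X.$$
\end{definition}

Every $\alpha$-H\"older map $X\to B^\times$ is $(M,H)$-bounded for some $M$ and $H$, so the following theorem contains the main theorem of \cite{GG}. Throughout the paper
$$\theta=\alpha\la,\qquad\kappa=\frac{\ln2}{\alpha\la}.$$

\begin{main}
Let $\si$ be a transitive homeomorphism of a compact metric space $X$ that has the closing property with exponent $\la$. There is $C=C(X,\si,\alpha)$ with the following property. For every Banach ring $B$ and every $(M,H)$-bounded map $a:X\to B^\times$ satisfying \eqref{per}, there is $t:X\to B^\times$ such that $a(x)=t(\si x)t(x)^{-1}$ and
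$$\|t(x)^{\pm1}\|\le H^{CM^\kappa},\qquad\|t(x)^{\pm1}-t(y)^{\pm1}\|\le H^{CM^\kappa}d(x,y)^\alpha$$
for all $x,y\in X$.
\end{main}

Thus the bound is polynomial in the H\"older constant, of degree $O(M^\kappa)$, uniformly in the ring. The next theorem shows that the degree really has this order. Subshifts carry the metric $d(x,y)=\exp(-\la\min\{|i|:x(i)\ne y(i)\})$, and matrices carry the Euclidean operator norm.

\begin{theorem}\label{sharp}
Let $\si$ be an infinite transitive subshift of finite type, or a hyperbolic automorphism of $\mathbb T^2$ with spectral radius $e^\la$. There are $c,C>0$ such that for all $M\ge2$ and $H\ge M^C$ there are $m$ and an $(M,H)$-bounded coboundary $a:X\to GL(m,\mr)$ with
$$\sup_{n,x}\|a(n,x)\|\ge H^{cM^\kappa}.$$
Hence every transition function of $a$ satisfies $\sup\|t\|\cdot\sup\|t^{-1}\|\ge H^{cM^\kappa}$.
\end{theorem}

These systems have the closing property with exponent $\la$, so the two bounds match. In particular, no bound for $t$, or even for $\ln\|t\|$, can be polynomial in $\ln M$ and $\ln H$, and no bound for $t$ can be polynomial in $M$ and $H$. The dimension $m$ in Theorem \ref{sharp} grows with $M$, but the exponent $\kappa$ is optimal already in dimension two.

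\begin{theorem}\label{sl2}
Let $\si$ be the full shift on two symbols. There are $c,C>0$ such that for all $M\ge C$ and $H\ge M^C$ there is an $(M,H)$-bounded coboundary $a:X\to SL(2,\mr)$ with
$$\sup_{n,x}\|a(n,x)\|\ge H^{cM^\kappa/(\ln M)^{14}}.$$
\end{theorem}

We do not know whether a logarithmic loss is unavoidable in a fixed dimension, and we do not claim optimality in the range $H<M^C$.

The proof of the Main Theorem uses neither invariant measures nor earlier Liv\v{s}ic theorems. Its core is an iteration in which each step lowers the growth rate of the cocycle by $\theta$ and roughly squares the constant in front. After $\ln M/\theta$ steps the rate is zero, and the constant has been raised to a power of order $2^{\ln M/\theta}=M^\kappa$.

\section{Homoclinic Points}\label{hom}

In this section we define $t$ on the stable and unstable sets of one periodic orbit. This way of building a transition function is standard for cocycles of slow growth \cite{P,Sc,Ba,Sa}. The new part is the estimate of its size.

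In Sections \ref{hom}--\ref{pfmain} the hypotheses of the Main Theorem are in force. The letter $C$ denotes constants that depend only on $X,\si,\alpha$ and may change from line to line. Since $H\ge M\ge2$, both $C$ and $M^C$ can be absorbed into $H^C$. The H\"older constant of $a^{-1}$ is at most $M^2H\le H^3$. We assume $\|\Id\|=1$. This is harmless, because the norm $\|b\|'=\sup_{b'\ne0}\|bb'\|/\|b'\|$ has this property and $\|b\|'\le\|b\|\le\|\Id\|\,\|b\|'\le M^2\|b\|'$.

By transitivity and the closing property there is a periodic point $q^*$. Let $O$ be its orbit.

\begin{lemma}\label{splice}
\textup{(a)} If $d(x,y)<\delta_0$, there is $z\in X$ such that for all $i\ge0$
$$d(z_i,x_i)\le C_0e^{-\la i}d(x,y),\qquad d(z_{-i},y_{-i})\le C_0e^{-\la i}d(x,y).$$
\textup{(b)} There is $C_1$ such that for all $x\in X$ and $k,l\in\mz$ there are points $x^{-\infty,l},x^{k,\infty}\in X$ and $q,q'\in O$ satisfying, for all $i\in\mz$,
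\begin{align*}
d(x^{-\infty,l}_i,x_i)&\le C_1e^{-\la(l-i)},&d(x^{-\infty,l}_i,q_i)&\le C_1e^{-\la(i-l)},\\
d(x^{k,\infty}_i,x_i)&\le C_1e^{-\la(i-k)},&d(x^{k,\infty}_i,q'_i)&\le C_1e^{-\la(k-i)}.
\end{align*}
\end{lemma}

\begin{proof}
(a) Choose points $w^m\to x$ and times $n_m\to\infty$ with $\si^{n_m}w^m\to y$. Closing these segments gives periodic points $p^m$. Since $p^m_{-i}=p^m_{n_m-i}$, any limit point $z$ of the $p^m$ satisfies both inequalities.

(b) It suffices to treat $k=l=0$. Take $\delta>0$ with $(1+C_0)\delta<\delta_0$. By transitivity there is a $\delta$-dense orbit segment $w_0,\dots,w_T$ with both ends within $\delta$ of $q^*$. Apply (a) to the pair $(q^*,w_T)$ to get $z$. The finitely many points $z_{-T},\dots,z_0$ are $(1+C_0)\delta$-dense, and their forward orbits converge to $O$ at the rate $Ce^{-\la i}$. Let $z'$ be the one nearest to $x$. Then (a), applied to $(z',x)$, gives $x^{-\infty,0}$. The inequalities with positive exponent hold once $C_1\ge\operatorname{diam}X$. The point $x^{0,\infty}$ is obtained in the same way, starting from the pair $(w_0,q^*)$.
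\end{proof}

For a constant $C_2\ge C_1$, fixed in the next lemma, and $k\in\mz$, put
\begin{align*}
U_k&=\{y:\text{ for some }q\in O,\ d(y_i,q_i)\le C_2e^{\la(k+i)}\text{ for all }i\in\mz\},\\
S_k&=\{y:\text{ for some }q\in O,\ d(y_i,q_i)\le C_2e^{\la(k-i)}\text{ for all }i\in\mz\}.
\end{align*}
These sets increase with $k$, and $\si U_k=U_{k+1}$, $\si S_k=S_{k-1}$. Let $U=\bigcup U_k$ and $S=\bigcup S_k$. We now cut an orbit at both ends in such a way that the two cuts can be moved independently.

\begin{lemma}\label{cut}
There are $n_0$ and $C_2$ such that for every $x\in X$ there are points $x^{k,l}\in U_{-k}\cap S_l$, defined for $l-k\ge n_0$, with
$$d(x^{k,l}_i,x^{k-1,l}_i)\le C_2e^{-\la(i-k)},\qquad d(x^{k,l}_i,x^{k,l+1}_i)\le C_2e^{-\la(l-i)}\qquad(i\in\mz),$$
and $x^{k,l}\to x$ as $-k,l\to\infty$. In particular $U\cap S$ is dense.
\end{lemma}

\begin{proof}
Fix the points given by Lemma \ref{splice}(b). They satisfy
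\begin{equation}\label{mid}
d(x^{-\infty,l}_i,x^{k,\infty}_i)\le2C_1e^{-\la\min(i-k,l-i)}.
\end{equation}
At $m=\lfloor(k+l)/2\rfloor$ this is less than $\delta_0$ if $n_0$ is large. Apply Lemma \ref{splice}(a) to $(x^{-\infty,l}_m,x^{k,\infty}_m)$ and put $x^{k,l}=z_{-m}$. Then
$$d(x^{k,l}_i,x^{-\infty,l}_i)\le Ce^{-\la(i-k)},\qquad d(x^{k,l}_i,x^{k,\infty}_i)\le Ce^{-\la(l-i)},$$
the first for $i\ge m$ and the second for $i\le m$. By \eqref{mid} and the triangle inequality, both hold for all $i$ with a larger $C$. Now compare $x^{k,l}$ with $x^{k-1,l}$ through $x^{-\infty,l}$, and with $x^{k,l+1}$ through $x^{k,\infty}$. The remaining claims follow from the same two inequalities and Lemma \ref{splice}(b).
\end{proof}

\begin{lemma}\label{deft}
There are a map $t:U\cup S\to B^\times$ with $t(\si y)=a(y)t(y)$ and an integer $1\le L\le C\ln H$ such that $\|t^{\pm1}\|\le M^C$ on $U_{-L}\cup S_{-L}$. If $x,y\in U$ and $d(x_{-j},y_{-j})\to0$ as $j\to\infty$, then
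\begin{equation}\label{tu}
t(x)-t(y)=\sum_{j\ge0}a(j,y_{-j})\,[a(x_{-j-1})-a(y_{-j-1})]\,t(x_{-j-1}).
\end{equation}
If $x,y\in S$ and $d(x_j,y_j)\to0$, then
\begin{equation}\label{ts}
t(x)-t(y)=\sum_{j\ge0}a(j,y)^{-1}[a(x_j)^{-1}-a(y_j)^{-1}]\,t(x_{j+1}).
\end{equation}
\end{lemma}

\begin{proof}
On $O$ put $t(q^*_i)=a(i,q^*)$. This is well defined by \eqref{per}, and $\|t^{\pm1}\|\le M^C$ there. For $y\in U_k$, with the corresponding $q\in O$, put
$$t^u(y)=\lim_{n\to\infty}a(n,y_{-n})t(q_{-n})=t(q)\lim_{n\to\infty}b_1\cdots b_n,$$
where $b_i=t(q_{1-i})^{-1}a(y_{-i})t(q_{-i})$. We have $\|b_i^{\pm1}-\Id\|\le H^Ce^{\theta(k-i)}$. Hence the products and their inverses converge, and $t^u(y_{-n})^{\pm1}-t(q_{-n})^{\pm1}\to0$. For a suitable $L\le C\ln H$ and $k\le-L$, the products and their inverses have norm at most $2$. The map $t^s(y)=\lim a(n,y)^{-1}t(q_n)$ has the analogous properties on $S$. Both maps solve $t(\si y)=a(y)t(y)$.

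We show that they agree at $y\in U\cap S$. The element $t^s(y_i)^{-1}t^u(y_i)$ does not depend on $i$. So $t^u(y_i)^{\pm1}$ is bounded for $i\in\mz$, and $E=\sup_{i,j}\|a(j,y_i)\|$ is finite. Let $m,n\to\infty$ in such a way that $y_{-m}\to q^*$ and $y_n\to q^*$. Closing the segment from $y_{-m}$ to $y_n$ gives points $p=\si^{m+n}p$ with
$$\varepsilon=\sum_{0\le i<m+n}\|a(p_i)-a(y_{i-m})\|\to0 .$$
Expand the product $a(m+n,p)=\Id$ in these differences. This gives
$$\|\Id-a(m+n,y_{-m})\|\le\sum_{j\ge1}E^{j+1}\varepsilon^j\to0 .$$
Therefore $t^s(y)^{-1}t^u(y)=t^s(y_n)^{-1}a(m+n,y_{-m})t^u(y_{-m})\to\Id$. So $t^u$ and $t^s$ define one map $t$.

The sum of the first $n$ terms of \eqref{tu} is
$$t(x)-a(n,y_{-n})t(x_{-n})=t(x)-t(y)\,t(y_{-n})^{-1}t(x_{-n}),$$
which tends to $t(x)-t(y)$. In \eqref{ts} the sum is $t(x)-t(y)\,t(y_n)^{-1}t(x_n)$, with the same limit.
\end{proof}

For $n\ge0$ define
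$$P_n=\sup\{\|a(n,x)^{\pm1}\|:x\in X\},\qquad Q_n=\sup\{\|t(y)^{\pm1}\|:y\in U_{n-L}\cup S_{n-L}\}.$$
Clearly
\begin{equation}\label{triv}
P_0=1,\qquad P_{n+1}\le MP_n,\qquad1\le Q_0\le M^C,\qquad Q_n\le Q_{n+1}\le MQ_n .
\end{equation}

\begin{theorem}\label{growth}
For all $n$ we have $Q_n\le H^{CM^\kappa}$.
\end{theorem}

\begin{corollary}\label{bounded}
For all $n$ we have $P_n\le H^{CM^\kappa}$.
\end{corollary}

\begin{proof}
On the dense set $U\cap S$ we have $a(n,y)=t(y_n)t(y)^{-1}$, and $a(n,\cdot)^{\pm1}$ is continuous.
\end{proof}

\section{Proof of Theorem \ref{growth}}

We prove two recursive inequalities. In both it suffices to estimate $t$ and $a(n,x)$, without their inverses. Indeed, passing to the opposite ring replaces $a$, $a(n,x)$, $t$ by their inverses and $H$ by $H^3$, and leaves $P_n$, $Q_n$ unchanged. Below $u,v,w$ are nonnegative integers.

\begin{lemma}\label{recQ}
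For $n\ge1$,
$$Q_n\le Q_{n-1}+H^C\sum_{u+v=n-1}e^{-\theta(2u+v)}P_uQ_v .$$
\end{lemma}

\begin{proof}
Note that $e^{\theta L}\le H^C$. So for $n\le L$ the term $u=0$ suffices, by \eqref{triv}.

Let $n>L$, $x\in U_{n-L}$, $l=n-1-L\ge0$ and $y=x^{-\infty,l}$. Then $y\in S_l$, so $\|t(y)\|\le Q_{n-1}$. Also $d(y_i,x_i)\le C_1e^{-\la(l-i)}$, so $y\in U_{n-L+c_0}$ with $c_0=\lceil\ln2/\la\rceil$. We apply \eqref{tu}. The difference in its $j$-th term has norm at most $H^Ce^{-\theta(n+j)}$.

For $j<n$ the whole term is at most $H^Ce^{-\theta(n+j)}P_jQ_{n-1-j}$. This is covered by the summand $u=j$.

For $j\ge n$ we have $\|t(x_{-j-1})\|\le Q_0$ and
$$\|a(j,y_{-j})\|=\|a(n,y_{-n})t(y_{-n})t(y_{-j})^{-1}\|\le P_nQ_{c_0}^2\le H^CP_{n-1}.$$
These terms add up to at most $H^Ce^{-2\theta n}P_{n-1}Q_0$. This is covered by the summand $u=n-1$.

For $x\in S_{n-L}$ the argument is the same, with $y=x^{-l,\infty}$ and \eqref{ts}.
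\end{proof}

\begin{lemma}\label{recP}
For $n\ge1$, the number $P_n$ is at most $H^Cn^3$ times the largest of the following numbers:
\begin{align*}
&Q_uQ_v&&(u+v\le n),\\
&e^{-\theta(u+v)}P_uP_v&&(u+v=n-1),\\
&e^{-\theta(2u+2v+w)}P_uP_vP_w&&(u+v+w=n-2).
\end{align*}
\end{lemma}

\begin{proof}
For $n\le2L+n_0$ the second expression with $u=0$ suffices, by \eqref{triv}. Otherwise put $m=n-2L$ and fix $x$. For $k,l\ge0$ let $G(k,l)=a(n,x^{-k,n+l})$, and let $G(k,l)=0$ if $k$ or $l$ is $-1$. Put
$$\Delta(k,l)=G(k,l)-G(k-1,l)-G(k,l-1)+G(k-1,l-1).$$
Since $\sum_{0\le k,l\le N}\Delta(k,l)=G(N,N)\to a(n,x)$, it is enough to bound $\sum_{k,l\ge0}\|\Delta(k,l)\|$.

The point $y=x^{-k,n+l}$ satisfies $y\in U_k$ and $y_n\in S_l$, and $G(k,l)=t(y_n)t(y)^{-1}$. Hence $\|\Delta(k,l)\|\le4Q_{k+L}Q_{l+L}$. So the at most $n^2$ terms with $k+l\le m$ are covered by the first expression.

Let $k+l>m$. The element $G(k,l)$ is the product of the factors $a(x^{-k,n+l}_i)$, $0\le i<n$. By Lemma \ref{cut}, lowering $k\ge1$ by one changes the $i$-th factor by at most $CHe^{-\theta(k+i)}$. Lowering $l\ge1$ by one changes the $j$-th factor by at most $CHe^{-\theta(l+n-j)}$. As in \cite{GG}, we use the identity
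\begin{equation}\label{tel}
b_{n-1}\cdots b_0-b'_{n-1}\cdots b'_0=\sum_ib'_{n-1}\cdots b'_{i+1}(b_i-b'_i)b_{i-1}\cdots b_0 .
\end{equation}
If $k=0$ or $l=0$, it writes $\Delta(k,l)$ as a sum of $n$ terms, each at most $CHe^{-\theta(k+l)}P_uP_v$ with $u+v=n-1$.

If $k,l\ge1$, apply \eqref{tel} to $G(k,l)-G(k-1,l)$ and to $G(k,l-1)-G(k-1,l-1)$. Write the $i$-th summands as $Y\delta Z$ and $Y'\delta'Z'$, where $\delta,\delta'$ are the differences at position $i$. Then
$$Y\delta Z-Y'\delta'Z'=(Y-Y')\delta Z+Y'(\delta-\delta')Z+Y'\delta'(Z-Z').$$
The mixed difference $\delta-\delta'$ is bounded both by $CHe^{-\theta(k+i)}$ and by $CHe^{-\theta(l+n-i)}$, and so by their geometric mean. Thus the middle term is at most
$$CHe^{-\theta(k+l+n)/2}P_uP_v,\qquad u+v=n-1 .$$
Expand $Y-Y'$ and $Z-Z'$ by \eqref{tel}. Each resulting term has a difference in $k$ at position $i$ and a difference in $l$ at a position $j\ne i$. Its other factors form three products, each along a single orbit, of lengths $u=\min(i,j)$, $w=|i-j|-1$ and $v=n-1-\max(i,j)$. Since $i\ge u$ and $n-j\ge v$, such a term is at most
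$$CH^2e^{-\theta(k+l+u+v)}P_uP_vP_w .$$

For each $(k,l)$ we have obtained at most $n^2$ terms. It remains to note that
$$\sum_{k+l>m}\bigl(e^{-\theta(k+l)}+e^{-\theta(k+l+n)/2}\bigr)\le Cne^{-\theta m}\le H^Cne^{-\theta n}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
Let $K_n=H^C(n+1)^3$, with $C$ so large that $Q_0\le K_0$, that Lemma \ref{recP} holds with the factor $K_n$, and that summing Lemma \ref{recQ} gives
\begin{equation}\label{Qmax}
Q_n\le K_n\max_{u+v<n}e^{-\theta(2u+v)}P_uQ_v\qquad(n\ge1).
\end{equation}
Put $\rho_m=\max(0,\ln M-m\theta)$. We claim that for all $m\ge-1$ and $n\ge0$
\begin{equation}\label{stage}
Q_n\le K_n^{2^{m+2}-1}e^{\rho_mn},\qquad P_n\le K_n^{2^{m+3}-1}e^{\rho_mn}.
\end{equation}
For $m=-1,0$, and also for $n=0$, this follows from \eqref{triv}. Let $m,n\ge1$ and assume \eqref{stage} at the stages $m-1$ and $m-2$. Note that $K_n$ increases, that $\rho_m\ge0$, and that
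$$\rho_{m-1}-\theta\le\rho_m,\qquad\rho_{m-2}-2\theta\le\rho_m .$$
In \eqref{Qmax} use stage $m-2$ for $P_u$ and stage $m-1$ for $Q_v$. The resulting power of $K_n$ is $1+2(2^{m+1}-1)=2^{m+2}-1$. This proves the first inequality at stage $m$.

In the three expressions of Lemma \ref{recP} use, respectively, stage $m$ for $Q_u,Q_v$; stage $m-1$ for $P_u,P_v$; and stage $m-2$ for $P_u,P_v$ with stage $m-1$ for $P_w$. The resulting powers of $K_n$ are $2^{m+3}-1$, $2^{m+3}-1$ and $2^{m+3}-2$. This proves \eqref{stage}.

Take $m=\lceil\ln M/\theta\rceil$ and $\nu=2^{m+3}\le16M^\kappa$. Then $\rho_m=0$, so $P_n,Q_n\le K_n^\nu$. Summing Lemma \ref{recQ} once more, we get
$$\sup_nQ_n\le Q_0+H^C\sum_{n\ge1}ne^{-\theta(n-1)}K_n^{2\nu}\le H^{C\nu}(C\nu)^{6\nu+1}.$$
Since $\nu\le H^C$, the right side is at most $H^{CM^\kappa}$.
\end{proof}

\section{Proof of the Main Theorem}\label{pfmain}

Let $E=H^{CM^\kappa}$ bound all $P_n$ and $Q_n$, as in Theorem \ref{growth} and Corollary \ref{bounded}. Take $x,y\in U\cap S$ with $d(x,y)<\delta_0$, and let $z$ be given by Lemma \ref{splice}(a). Then $z\in U\cap S$. Formula \eqref{ts} for the pair $x,z$ and formula \eqref{tu} for the pair $z,y$ give
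$$\|t(x)-t(y)\|\le CH^3E^2d(x,y)^\alpha .$$
For $d(x,y)\ge\delta_0$ the same inequality follows from $\|t\|\le E$. Moreover,
$$\|t(x)^{-1}-t(y)^{-1}\|\le E^2\|t(x)-t(y)\|.$$
The set $U\cap S$ is dense and $B$ is complete. So $t$ and $t^{-1}$ extend from $U\cap S$ to mutually inverse maps on $X$ with the same bounds. By continuity $t(\si x)=a(x)t(x)$ everywhere.\qed

\medskip
Apart from the finiteness of $\operatorname{diam}X$, compactness was used only in Lemma \ref{splice}. For a full shift that lemma is proved by splicing sequences, with $q^*$ a constant sequence. This gives a version of the theorem on non-compact spaces.

\begin{corollary}
The Main Theorem holds for the full shift over an arbitrary, possibly infinite, alphabet, with $C$ depending only on $\alpha$ and $\la$.
\end{corollary}

\section{Proof of Theorem \ref{sharp}}

We need two properties of the system. There is $A\ge1$ such that:
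\begin{itemize}
\item $\si^n$ is $Ae^{\la|n|}$-Lipschitz for every $n\in\mz$;
\item for every $N\ge2$ some point $w$ has $d(w_i,w_j)\ge N^{-A}$ for $-N\le i<j\le N$.
\end{itemize}
The first is clear. The second follows by a union bound from the existence of an invariant probability measure $\mu$ and $\gamma>0$ with $\mu\{x:d(x,x_k)<r\}\le Cr^\gamma$ for all $k\ge1$ and $r>0$. On the torus take Lebesgue measure, which is preserved by the surjective endomorphism $\si^k-\mathrm{id}$. On a subshift take the Parry measure. Given the symbols up to position $k-m$, the equations $x(i+k)=x(i)$, $|i|<m$, prescribe the next $2m-1$ symbols. Their conditional probability is exponentially small in $m$, because the entropy is positive.

Choose the parameters
$$R=\ln\frac{2M}3,\qquad J=\max\Bigl(0,\Bigl\lfloor\frac R\theta\Bigr\rfloor-1\Bigr),\qquad L=\Bigl\lfloor\frac{\ln H}{8\theta}\Bigr\rfloor,\qquad N=2^{J+1}L,$$
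and put
$$n_j=2^jL,\qquad g_j=n_j(R-j\theta),\qquad r_j=2^{-j-1}N^{-A},\qquad b=2A/r_J,$$
$$M_j=e^R(1+e^{-\theta L})^j,\qquad H_j=2\cdot10^j\,bM^2e^{4\theta L}.$$
Since $2^J\le M^\kappa$, we have $H_J\le M^{C'}L^AH^{1/2}$ for some constant $C'$. Hence, if $H\ge M^C$ with $C$ large, then $L\ge1$, $M_J\le M$ and $H_J\le H$. Also $2^J\ge(2M/3)^\kappa/4$ and $R-J\theta\ge\min(\theta,\ln\frac43)$. So
\begin{equation}\label{gJ}
g_J\ge cM^\kappa\ln H .
\end{equation}

Take $w$ as above. The open balls $V_i$ of radius $r_0$ about $w_i$, $|i|\le N$, are disjoint. For $0\le j\le J$ and $|k|+n_j\le N$ put
$$d_{k,j}(x)=\max_{|i|\le n_j}d(x_i,w_{k+i}),\qquad\chi_{k,j}=\min\bigl(1,\max(0,2-2d_{k,j}/r_j)\bigr).$$
Thus $\chi_{k,j}=1$ where $d_{k,j}\le r_{j+1}$, and $\chi_{k,j}=0$ where $d_{k,j}\ge r_j$. For $|i|\le n_j$ the function $\chi_{k,j}\circ\si^{-i}$ vanishes outside $V_{k+i}$. It takes values in $[0,1]$ and is $be^{\la(n_j+|i|)}$-Lipschitz. Therefore
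\begin{equation}\label{bump}
\chi_{k,j}\circ\si^{-i}\ \text{ has $\alpha$-H\"older constant at most }\ be^{\theta(n_j+|i|)}.
\end{equation}

\begin{lemma}\label{tent}
For each $0\le j\le J$ there are a matrix $T_j\in GL(m_j,\mr)$ with $\|T_j\|,\|T_j^{-1}\|\ge e^{g_j}$, and Lipschitz maps $t_{k,j}:X\to GL(m_j,\mr)$, $|k|+n_j\le N$, such that:
\begin{enumerate}
\item $t_{k,j}(x)=\Id$ unless $x\in V_i$ and $x_{-1}\in V_{i-1}$ for some $i$ with $|i-k|<n_j$;
\item $t_{k,j}(x)=T_j$ if $d_{k,j}(x)\le r_{j+1}$;
\item the coboundary $(t_{k,j}\circ\si)\,t_{k,j}^{-1}$ and its inverse have norm at most $M_j$ and H\"older constant at most $H_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j=0,1$ let $t_{k,j}=\diag(e^f,e^{-f})$, where
$$f=R\sum_{|i|<n_j}(n_j-|i|)\,\chi_{k,j}\circ\si^{-i}.$$
Then (1) holds, and in (2) we have $f=Rn_j\ge g_j$. Further,
$$f\circ\si-f=R\sum_{-n_j\le i<n_j}\pm\chi_{k,j}\circ\si^{-i},$$
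and at most one summand is nonzero at each point. So this function is bounded by $R$, and by \eqref{bump} its H\"older constant is at most $2Rbe^{4\theta L}$. This gives (3).

We now build level $j+2$ from levels $j$ and $j+1$. The idea is to switch a large shear on and off at two moments when the lower levels make it look very small. Write $n=n_j$. Choose a unit column vector $v$, a unit row vector $\phi$ and an orthogonal matrix $\Omega$ with
$$|T_jv|\le e^{-g_j},\qquad|\Omega^{-1}T_j\Omega v|\ge e^{g_j},\qquad|\phi\,T_{j+1}^{-1}|\le e^{-g_{j+1}}.$$
Put
$$t'=t_{k-2n,j}\cdot\Omega^{-1}t_{k,j}\Omega\cdot t_{k+2n,j},\qquad t''=t_{k-2n,j+1}\cdot t_{k+2n,j+1}.$$
By (1), both $t_{k,j}$ and $t_{k,j}\circ\si$ equal $\Id$ outside the balls $V_i$ with $k-n_j\le i<k+n_j$. For different factors of $t'$ these sets of balls are disjoint, and the same is true for $t''$. Let $a'$, $a''$ be the coboundaries of $t'$, $t''$. It follows that $\diag(a',a'')^{\pm1}$ has norm at most $M_{j+1}$ and H\"older constant at most $3H_{j+1}$.

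Let $\chi=\chi_{k,j+2}$. If $\chi(y)\ne0$, then (1) and (2) give
\begin{equation}\label{values}
t'(y_{\pm2n})=T_j,\quad t''(y_{\pm2n})=T_{j+1},\quad t'(y)=\Omega^{-1}T_j\Omega,\quad t''(y)=\Id .
\end{equation}
Put $\beta=e^{g_j+g_{j+1}-6\theta n}$ and define
$$\psi=\sum_{-2n<i\le2n}\chi\circ\si^{-i},\qquad
\tau=\begin{pmatrix}t'&0\\0&t''\end{pmatrix}\begin{pmatrix}\Id&\beta\psi\,v\phi\\0&\Id\end{pmatrix}.$$
Then $\tau$ satisfies (1) at level $j+2$. Where $d_{k,j+2}\le r_{j+3}$ we have $\psi=1$, so by \eqref{values} the map $\tau$ equals a constant matrix that does not depend on $k$. The upper right block of this matrix has norm at least $\beta e^{g_j}=e^{g_{j+2}}$, because
$$2g_j+g_{j+1}-6\theta n=4n\bigl(R-(j+2)\theta\bigr).$$

Next, $\xi=\psi\circ\si-\psi$ equals $\chi\circ\si^{2n}-\chi\circ\si^{-2n}$. By \eqref{values}, $t'=T_j$ and $t''=T_{j+1}$ wherever $\xi\ne0$. Therefore
$$(\tau\circ\si)\,\tau^{-1}=\diag(a',a'')\,(\Id+\xi Z),\qquad Z=\begin{pmatrix}0&\beta\,T_jv\,\phi\,T_{j+1}^{-1}\\0&0\end{pmatrix}.$$
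Here $Z^2=0$ and $\|Z\|\le e^{-6\theta n}$. We have $|\xi|\le1$, and by \eqref{bump} the H\"older constant of $\xi$ is at most $2be^{6\theta n}$. So $(\Id+\xi Z)^{\pm1}=\Id\pm\xi Z$ has norm at most $1+e^{-\theta L}$ and H\"older constant at most $2b$. Thus the coboundary of $\tau$ and its inverse have norm at most $M_{j+2}$ and H\"older constant at most $6H_{j+1}+2bM\le H_{j+2}$.

Finally put $t_{k,j+2}=\diag\bigl(\tau,(\tau^{-1})^{\mathsf T}\bigr)$. This preserves all the properties above, and now both $T_{j+2}$ and its inverse have norm at least $e^{g_{j+2}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $a$ be the coboundary of $t_{0,J}$. By Lemma \ref{tent} it is $(M,H)$-bounded, and $a(n_J,w_{-n_J})=T_J$. The theorem follows from \eqref{gJ}.
\end{proof}

\section{Proof of Theorem \ref{sl2}}

In dimension two direct sums are not available, and we use triangulated polygons instead. Put
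$$h(s)=\begin{pmatrix}s&-1\\1&0\end{pmatrix},\qquad D(z)=\begin{pmatrix}z&0\\0&z^{-1}\end{pmatrix}.$$
Consider a triangulated polygon with vertices $v_0,v_1,\dots,v_m=v_0$ and a positive weight on every edge of the triangulation. Let $z_i$ be the weight of the side $v_{i-1}v_i$. We allow $m=2$, with $z_1=z_2$ and no triangles. The \emph{value} of a corner of a triangle is the weight of the opposite edge divided by the product of the weights of the two adjacent edges. Let $s_v$ be the sum of the values of the corners at $v$.

The next lemma is known from the theory of frieze patterns and lambda lengths \cite{CC,Pe,CHJ}. We include its short proof.

\begin{lemma}\label{frieze}
We have $h(s_{v_m})D(z_m)\cdots h(s_{v_1})D(z_1)=-\Id$. If $0<i<j<m$ and $v_iv_j$ is an edge of weight $z$, then the upper left entry of $D(z_j)h(s_{v_{j-1}})\cdots h(s_{v_{i+1}})D(z_{i+1})$ is $z$.
\end{lemma}

\begin{proof}
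If $m\ge3$, some triangle has two sides of the polygon that meet at a vertex other than $v_0$. Let $p,q$ be their weights, and let $z$ be the weight of the third edge. Then
$$D(q)\,h\Bigl(\frac z{pq}\Bigr)D(p)=\begin{pmatrix}1&0\\\frac p{qz}&1\end{pmatrix}D(z)\begin{pmatrix}1&-\frac q{pz}\\0&1\end{pmatrix}.$$
Absorbing the triangular factors into the neighbouring matrices $h(s)$ subtracts from their arguments the values of the other two corners of the triangle. So removing the triangle does not change the product. For $m=2$ the product is $(h(0)D(z))^2=-\Id$.

For the second claim, remove the triangles cut off by $v_iv_j$. What remains is $D(z)$, with a lower unipotent matrix on its left and an upper unipotent matrix on its right.
\end{proof}

Let $J$ be the largest integer with $J+20\ln J+60\le\ln(M/2)/\theta$. Put $N=3\cdot2^J$ and $L=\lfloor\ln H/(8\theta)\rfloor$. Note that $20\ln2<14$. So if the constant $C$ in the theorem is large, then
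\begin{equation}\label{par}
J\ge2,\qquad\frac{cM^\kappa}{(\ln M)^{14}}\le2^J\le M^\kappa,\qquad L\ge2J+7,\qquad e^{\theta L}\ge N .
\end{equation}
For $0\le j\le J$ put $\eta_j=20/(J-j+40)\le\frac12$. Let $k_j=60$ for $j\ge J$, and $k_{j-1}=k_j+1+\eta_j$ for $1\le j\le J$. Then $\eta_j(k_j-20)\ge20$ and $k_0\le J+20\ln J+60$. Define
$$F(2^j)=2^jk_j,\qquad G(\delta)=\delta(k_j-20)\quad\text{for }2^j\le\delta<2^{j+1}.$$

A \emph{window} is an interval $W=[w^-,w^+]\subset[0,N]$ with integer ends and length at least $2$. For $v\in W$ let $\delta(v)$ be the distance from $v$ to $\{w^-,w^+\}$. A dyadic interval $I=[i2^j,(i+1)2^j]$, $0\le j\le J$, is \emph{deep} if its closed $(\frac12+\eta_j)2^j$-neighbourhood lies in $W$. The halves of a deep interval of length at least $2$ are deep, and the maximal deep intervals tile $[w^-+1,w^+-1]$. A maximal deep interval of length $n$ is at distance less than $3n$ from $\{w^-,w^+\}$. For $n<2^J$ this holds because its parent is not deep, and for $n=2^J$ because $N=3n$.

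Identify $w^-$ and $w^+$ to one vertex $*$. The integer points of $W$ then form a polygon, which we triangulate as follows:
\begin{enumerate}
\item each deep interval of length at least $2$ gives the triangle formed by its ends and its midpoint;
\item each maximal deep interval gives the triangle formed by its ends and $*$.
\end{enumerate}
The edge joining the ends of a deep interval $I$ gets the \emph{length} $F(|I|)$, and the edge $*v$ gets the length $G(\delta(v))$. An edge of length $\ell$ has weight $e^{\theta L\ell}$. The value of a corner is then $e^{-\theta L\gamma}$, where its \emph{excess} $\gamma$ is the sum of the two adjacent lengths minus the opposite one. We regard the corner at $*$ of the triangle over $I$ as located at the end $w^\pm$ nearer to $I$, and at $w^-$ in case of a tie. Thus $s_*=s_{w^-}+s_{w^+}$.

\begin{lemma}\label{local}
Let a corner located at $v\in W$ have excess $\gamma$. Then $\gamma\ge2$. Every window that agrees with $W$ on $[v-\gamma,v+\gamma]$ has the same corner at $v$, with the same excess.
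\end{lemma}

\begin{proof}
Let the triangle come from an interval $I$ of length $n=2^j$.

For a triangle of type (1), the excess at the midpoint is $2F(n/2)-F(n)=(1+\eta_j)n$. This is exactly the radius of the interval that must lie in $W$ for $I$ to be deep. At the ends of $I$ the excess is $F(n)\ge60n$, which is more than enough.

A triangle of type (2), its lengths and the location of its corners are determined by the part of $W$ within $4n$ of $I$. This part lies within $8n$ of each of the three locations. So it suffices to show that the three excesses are at least $8n$. The values $\delta,\delta'$ of $\delta(\cdot)$ at the ends of $I$ lie in $[(\frac12+\eta_j)n,4n)$ and differ by at most $n$. Consecutive numbers $k_i$ differ by at most $\frac32$, so $|G(\delta)-\delta(k_j-20)|\le6n$, and likewise for $\delta'$. Hence
\begin{align*}
F(n)-|G(\delta)-G(\delta')|&\ge nk_j-n(k_j-20)-12n=8n,\\
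G(\delta)+G(\delta')-F(n)&\ge(1+2\eta_j)n(k_j-20)-12n-nk_j\ge8n.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{sl2}]
For $1\le m\le N$ let $\omega_m$ be the word $110\,\epsilon_10\,\epsilon_20\cdots\epsilon_{J+2}0$, padded with zeros to length $L$, where the $\epsilon_i$ are the binary digits of $m$. Occurrences of these words cannot overlap. A \emph{run} in a sequence $x$ is a maximal block of the form $\omega_{w^-+1}\omega_{w^-+2}\cdots\omega_{w^+}$ with at least two words. It determines a window, and the word $\omega_m$ corresponds to the side $[m-1,m]$ of the polygon.

To every letter of this word attach $D(e^{\theta\ell})$, where $\ell\le k_0$ is the length of the side. Then make three changes.
\begin{itemize}
\item For $w^-<v<w^+$, multiply the matrix at the last letter of $\omega_v$ on the left by $h(s_v)$.
\item Multiply the matrix at the last letter of the run on the left by $-h(s_{w^+})$.
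\item Multiply the matrix at the first letter of the run on the right by $Y=\bigl(\begin{smallmatrix}1&s_{w^-}\\0&1\end{smallmatrix}\bigr)$.
\end{itemize}
To the letters outside runs attach $\Id$. Let $a(x)$ be the matrix attached to position $0$.

Since $Yh(s_{w^+})=h(s_*)$, Lemma \ref{frieze} shows that the product over each run is $\Id$. So $a$ is a coboundary. Its transition function is locally constant: $t(x)$ is the product over the letters that precede position $0$ in its run, and $t(x)=\Id$ outside runs.

There are at most $N$ triangles, so $0\le s_v\le1$ by \eqref{par} and Lemma \ref{local}. Hence $\|a^{\pm1}\|\le2e^{\theta k_0}\le M$.

Suppose that $d(x,y)=e^{-\la r}$ with $r\ge4L$, and that position $0$ lies in a word $\omega_m$ of a run of $x$. Then the same is true for $y$, and the two windows agree within $r/L-3$ of both $m-1$ and $m$. In particular the side $[m-1,m]$ has the same length for both. By Lemma \ref{local}, the sums $s_v$ at its ends differ by at most $Ne^{-\theta(r-3L)}$. Therefore
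$$\|a(x)-a(y)\|\le MNe^{4\theta L}e^{-\theta r}.$$
This inequality is trivial if $r<4L$, or if position $0$ lies in no run of $x$ or $y$. Since $MNe^{4\theta L}\le3M^{1+\kappa}H^{1/2}\le H$, the map $a$ is $(M,H)$-bounded.

Finally, in the window $[0,N]$ the interval $[2^J,2^{J+1}]$ is deep. By Lemma \ref{frieze}, the product of $a$ over the corresponding words has lower left entry $e^{\theta LF(2^J)}=e^{60\theta L2^J}$. The theorem follows from \eqref{par}.
\end{proof}

\end{document}
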